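\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\H{{\rm H}}
\def\nr{{\rm nr}}
\def\BP{{\rm BP}}
\def\MGL{{\rm MGL}}
\def\CH{{\rm CH}}
\def\St{{\rm St}}
\def\Th{{\rm Th}}
\def\Fil{{\rm Fil}}
\def\Gal{{\rm Gal}}
\def\O{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\pf{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{Higher degree unramified cohomology of\\ generic diagonal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every $i\geq 4$, the $i$-th unramified cohomology group with coefficients
$\mu_m^{\otimes(i-1)}$ of the generic diagonal hypersurface of degree $d$ in $\P^n$ is that of
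the ground field once $n\geq 2d^{i-1}$. A bound exponential in $i$ is necessary. If all
finite Galois modules are allowed as coefficients, no bound on $n$ is sufficient.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\mu$ be a finite Galois module over $k$ of order invertible in $k$.
For a smooth integral $k$-variety $X$, the group $\H^i_\nr(X,\mu)$ consists of the classes in
$\H^i(k(X),\mu)$ whose residues in $\H^{i-1}(k(x),\mu(-1))$ vanish at all points $x$ of
codimension~1. We call a class {\em constant} if it comes from the ground field. When $X$ is
projective, an unramified class is unramified at every discrete valuation of $k(X)/k$, and it
can be evaluated on the Chow group of zero-cycles, see \cite{CT,R}.

Fix $n\geq 2$ and an integer $d\geq 2$ invertible in $k$. Put $K=k(a_1,\ldots,a_n)$, where the
$a_s$ are variables, and define $X_K\subset\P^n_K$ by
$$x_0^d+a_1x_1^d+\ldots+a_nx_n^d=0.$$
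We study the restriction map
$$\rho^i\colon \H^i(K,\mu)\longrightarrow\H^i_\nr(X_K,\mu).$$
Colliot-Th\'el\`ene and Skorobogatov \cite[Thms.~4.4, 4.8]{CS} showed that $\rho^i$ is bijective
for $i\leq 3$ and $n\geq i+1$. This extended the computation of the Brauer group by
Gvirtz-Chen and Skorobogatov \cite{GS}. The present paper concerns the degrees $i\geq4$.

For $m$ invertible in $k$, let $e$ be the largest prime power that divides $d$ and is a power of
a prime factor of $m$. Put $e=1$ if $m$ and $d$ are coprime. Define
\begin{equation}\label{N}
N_j=d\,e^{j-1}\quad\text{if }e\leq 2,\qquad\qquad N_j=2d\,e^{j-1}\quad\text{if }e\geq3.
\end{equation}
We prove the following statements for every $i\geq 4$.

\begin{itemize}
\item[(A)] If $n\geq N_{i-1}$, then $\rho^i$ is bijective for $\mu=\mu_m^{\otimes(i-1)}$.
If $n\geq d$, it is bijective for every $\mu$ of order prime to $d$ (Theorem \ref{main}).
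\item[(B)] If $i\leq n<2^{i-1}$ and the order of $\mu$ is not prime to $d$, then the kernel and
the cokernel of $\rho^i$ are infinite, whatever the field $k$ (Theorem \ref{lower}).
\item[(C)] For all $d$ and $n$ there are $k$ and $\mu$ for which $\rho^i$ is not injective
(Theorem \ref{twisted}).
\end{itemize}

Statement (A) covers all constant coefficients when $k$ contains the relevant roots of unity,
hence all $\mu$ when $k$ is separably closed. By (C), some restriction on the coefficients is
unavoidable. In fact $\rho^i$ is bijective for all $k$ and $\mu$ {\em if and only if} $i\leq 3$
and $n\geq i+1$ (Corollary \ref{iff}). By (B), the bound in (A) is optimal for $d=2$, and is
optimal up to the factor $d/2$ whenever $e=2$.

We do not determine the optimal bound in (A) for general $d$, nor whether it can be taken
independent of $d$. It is not always $2^{i-1}$, see Remark \ref{cap}. We also leave open
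whether $\rho^i$ is bijective for large $n$ when $\mu$ is arbitrary but fixed.

For quadrics, unramified cohomology in degrees up to 4 was studied by Kahn, Rost and Sujatha
\cite{KRS}, and the injectivity of restriction modulo 2 in the range used here is due to
Orlov, Vishik and Voevodsky \cite{OVV}. For the Fermat hypersurface itself, the second part of
(A) is related to the bounds on torsion orders in \cite[\S8.2]{St}.

The paper is organised as follows. Section \ref{descent} establishes a descent statement that we
need as a tool. It adapts Vishik's symmetric operations \cite{Vi}, which refine those of Quillen
\cite{Q}, and follows the pattern of theorems of Wilson \cite{W} and Sechin \cite{Se} on the
structure of cobordism. Related ideas appear in Voevodsky's use of Margolis homology \cite{V2}
and in \cite{LS,T}. In Section \ref{diagonal} we treat all smooth diagonal hypersurfaces, using
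Roitman's lines of high contact \cite{Ro} and the splitting of characters familiar from Shioda's
work \cite{Sh}. In Section \ref{generic} the fibration argument of \cite{CS}, credited there to
Florence, gains one more degree for $X_K$ and gives (A). A corestriction argument in the opposite
direction gives (B). Section \ref{arbitrary} deduces (C) from results of Karpenko and Peyre on
Severi--Brauer varieties.

\section{Descent along complete intersections}\label{descent}

Let $E$ be a field and let $\ell$ be a prime invertible in $E$.

\begin{prop}\label{desc}
Let $j\geq1$ and $\mu=\mu_{\ell^s}^{\otimes(j-1)}$. Let $W\subset\P^n_E$ be the closed subscheme
defined by forms of positive degrees $d_1,\ldots,d_r$, and let $e_q$ be the $\ell$-part of $d_q$.
Assume that $n\geq e_1^j+\ldots+e_r^j$.

{\rm (a)} A class in $\H^j(E,\mu)$ that vanishes over every field $L$ with $W(L)\neq\emptyset$
is zero.

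{\rm (b)} Suppose that $r=1$ and that $W$ is a smooth geometrically integral hypersurface. Then
$\H^j(E,\mu)\to\H^j_\nr(W,\mu)$ is injective, and its image consists of the classes whose two
pull-backs to $W\times W$ coincide.
\end{prop}

By restriction and corestriction we may assume, for the rest of this section, that $E$ is
perfect and contains the $\ell$-th roots of unity.

\subsection{Symmetric operations}

Let $\BP$ be the motivic Brown--Peterson spectrum. It is a ring retract of $\MGL_{(\ell)}$. We use
the following consequences of the Hopkins--Morel--Hoyois theorem \cite[\S\S7, 8]{Ho}. The ring
$\BP^{2*,*}$ of any field containing $E$ is $R=\Z_{(\ell)}[v_1,v_2,\ldots]$, where $v_r$ has
weight $1-\ell^r$. The spectrum $\BP/(\ell,v_1,v_2,\ldots)$ represents motivic cohomology modulo
$\ell$. For smooth $U$ we have $\BP^{p,w}(U)=0$ if $p>2w$ or $p>w+\dim U$.

Put $v_0=\ell$ and $I=(v_0,v_1,\ldots)$. We take the Araki generators, so that the $\ell$-series
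of the formal group law $F$ satisfies $[\ell](t)\equiv\sum_{r\geq 0} v_rt^{\ell^r}\bmod I^2$.
Give $t$ weight 1 and put
$$\theta=[\ell](t)/t,\qquad\epsilon=\prod_{q=1}^{\ell-1}[q](t).$$
Thus $\epsilon$ is $t^{\ell-1}$ times a unit of $R[[t]]$. For a compact pointed motivic space $Y$,
write $\BP^w(Y)$ for the reduced group in bidegree $(2w,w)$. It vanishes for large $w$.

For smooth varieties in characteristic zero, the operation $\Phi$ of the next lemma is due to
Vishik \cite{Vi}. We also need it on suspensions, so we give a construction.

\begin{lem}\label{ops}
There are natural additive maps, multiplying weights by $\ell$,
$$\St\colon\BP^*(Y)\to\BP^*(Y)((t)),\qquad \Phi\colon\BP^*(Y)\to\BP^*(Y)((t))/\BP^*(Y)[[t]],$$
with the following properties.

{\rm (a)} $\St$ is multiplicative. For $z$ of weight $w$ we have
$\St(z)=\epsilon^w(z+\sum_\omega p_\omega s_\omega(z))$, where $p_\omega\in R((t))$ and the
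$s_\omega$ are natural additive operations that strictly raise the weight.

{\rm (b)} $\St(z)\equiv\theta\,\Phi(z)$ modulo $\BP^*(Y)[[t]]$.

{\rm (c)} For $\lambda\in R$, represent $\Phi(\lambda)$ in $t^{-1}R[t^{-1}]$ and put
$P(\lambda)=\St(\lambda)-\theta\Phi(\lambda)\in R[[t]]$. Then
$\Phi(\lambda z)=\Phi(\lambda)\St(z)+P(\lambda)\Phi(z)$.

{\rm (d)} For $r\geq1$ put $\tau_r=t^{-\ell(\ell^r-1)}$. Then $\Phi(v_r)\equiv\tau_r \bmod I$, and
$$\St(v_r)\equiv\tau_r\sum_{q=0}^r v_qt^{\ell^q-1},\qquad
P(v_r)\equiv-\tau_r\sum_{q>r}v_qt^{\ell^q-1}\pmod{I^2}.$$
\end{lem}
\pf We realise the geometric classifying space $B\mu_\ell$ as the complement of the zero section
in $\O(\ell)$ over $\P^\infty$, and $t$ as $c_1(\O(1))$. Let $DZ$ be the $\ell$-th cyclic extended
power of a pointed space $Z$, see \cite[\S\S5, 6]{BEH} and \cite[\S2]{T}. It comes with a diagonal
$B\mu_{\ell+}\wedge Z\to DZ$ and with compatible maps $D(Z\wedge Z')\to DZ\wedge DZ'$ and
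$DZ\wedge Y\to D(Z\wedge Y)$. It takes the Thom space of a bundle $V$ to the Thom space of a bundle
$DV$, whose restriction along the diagonal is $\bigoplus_{q=0}^{\ell-1}V\otimes\O(q)$.
Let $\hat DZ$ be the homotopy push-out of
$$DZ\longleftarrow B\mu_{\ell+}\wedge Z\longrightarrow\P^\infty_+\wedge Z.$$
It inherits the two kinds of product maps.

{\em Step 1: universal classes.} Let $V$ be a vector bundle over a product of Grassmannians, with
Thom class $u_V$ and Thom space $Z$. Let $\kappa(V)$ be the top Chern class of
$\bigoplus_{q=1}^{\ell-1}V\otimes\O(q)$. The classes $u_{DV}$ on $DZ$ and $u_V\kappa(V)$ on
$\P^\infty_+\wedge Z$ agree on $B\mu_{\ell+}\wedge Z$. They therefore glue to a class
$\hat u_V\in\BP^*(\hat DZ)$. Since $[\ell](t)$ is not a zero divisor on
$\BP^*(\P^\infty_+\wedge Z)$, the Gysin sequence shows that
$\BP^{2*-1,*}(\P^\infty_+\wedge Z)$ maps onto $\BP^{2*-1,*}(B\mu_{\ell+}\wedge Z)$.
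By Mayer--Vietoris, $\hat u_V$ is unique. Hence it is compatible with pull-backs and is
multiplicative for external direct sums.

{\em Step 2: spheres.} Let $T$ be the Tate sphere. Let $V_N=\bigoplus_{q=1}^{\ell-1}\O(q)^N$ over
$\P^\infty$, and let $S$ be the complement of its zero section. Then
$$\hat D(T^N)=T^N\wedge{\rm cone}\big((S\times_{\P^\infty}B\mu_\ell)_+\to\P^\infty_+\big).$$
This cone is an extension of $\Th(V_N)$ by the Thom space of $\O(\ell)$ over $S$. The Euler class
$\epsilon^N$ of $V_N$ is a power of $t$ times a unit. So after smashing with $\MGL_{(\ell)}$, both
Thom spaces are direct sums of modules $\Sigma^{2q,q}\MGL_{(\ell)}$, with finitely many for each
$q$. The same holds for $\hat D(T^N)$, because the coefficient groups vanish in bidegrees
$(2*+1,*)$. Therefore
$$\BP^*(\hat D(T^N)\wedge Y)=\BP^*(\hat D(T^N))\,\hat\otimes_R\,\BP^*(Y).$$
Restriction to $\P^\infty_+\wedge T^N$ maps $\BP^*(\hat D(T^N))$ to the ideal
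$(\epsilon^N,[\ell](t))$ of $R[[t]]$. Dividing by $\epsilon^N$, we get an $R$-linear map $r_N$ with
values in the ring
$$\PP=R[[t]]+\theta R((t))=R[[t]]\oplus\theta\, t^{-1}R[t^{-1}].$$
The maps $r_N$ are compatible with products. They are continuous, since an element of $\PP$ of
weight $q\geq0$ lies in $t^qR[[t]]$.

{\em Step 3: the operation.} A class $z\in\MGL^{2w,w}(Y)$ is represented by a map
$g\colon T^N\wedge Y\to\Th(V)$, with $V$ as in Step 1 of rank $N+w$ \cite[Thm.~5.2]{V1}. Pull
$\hat u_V$ back along
$$\hat D(T^N)\wedge Y\to\hat D(T^N\wedge Y)\to\hat D\,\Th(V)$$
and apply $r_N\otimes1$. We obtain $\Psi(z)\in\PP\,\hat\otimes_R\,\BP^*(Y)$. By Steps 1 and 2,
this construction is multiplicative in $g$. It sends the identity of $T$ to 1, so it does not
depend on the choice of $g$.

The sum of two classes is represented by $g\vee g'$ composed with the pinch map of $T^N$, where
$N\geq 1$. Stably, $\hat D(T^N\vee T^N)$ is the wedge of two copies of $\hat D(T^N)$ and of copies of
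$T^{\ell N}$, see \cite[Lemma 2.8]{BH}. Pull-back along the pinch map followed by $r_N$ depends
only on the restriction to $\P^\infty_+\wedge(T^N\vee T^N)$. It is thus the sum of the maps $r_N$
on the two copies of $\hat D(T^N)$. Tensoring with $\BP^*(Y)$ shows that $\Psi$ is additive. We
extend $\Psi$ to $\MGL_{(\ell)}$ by linearity and restrict it to the retract $\BP$.

Let $\St(z)$ be the image of $\Psi(z)$ in $\BP^*(Y)((t))$, and let $\Phi(z)$ be its component in
$\theta\,t^{-1}\BP^*(Y)[t^{-1}]$, with the factor $\theta$ removed. Then (b) is clear and (c) is
the multiplicativity of $\Psi$. We have $\St(z)=\epsilon^{-N}g^*(u_V\kappa(V))$. Expanding
$\kappa(V)$ in the Chern classes of $V$ gives (a), where the $s_\omega$ are Landweber--Novikov
operations.

{\em Step 4: proof of (d).} On the first Chern class in $\MGL$, the operation $\St$ is given by
the series $\prod_{q=0}^{\ell-1}(x+_F[q](t))$, which is congruent to $x^\ell-t^{\ell-1}x$ modulo $I$.
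This series is additive modulo $I$, so $\St$ maps the elements of negative weight of the Lazard
ring into $I((t))$. The two orientations differ by a series whose higher coefficients have
negative weight. Hence on the first Chern class in $\BP$, too, $\St$ is given by a series
$\gamma(x)\equiv x^\ell-t^{\ell-1}x\bmod I$. Apply $\St$ to $c_1(\O(\ell))=[\ell](x)$. We get
$$\sum_{r\geq0}\St(v_r)\,(x^\ell-t^{\ell-1}x)^{\ell^r}\equiv\gamma([\ell](x))\equiv
-t^{\ell-1}\sum_{r\geq0}v_rx^{\ell^r}\pmod{I^2}.$$
Thus $t^{(\ell-1)\ell^r}\St(v_r)\equiv\St(v_{r-1})+t^{\ell-1}v_r$, which gives the formula for
$\St(v_r)$. It follows that
$$\theta\,(\Phi(v_r)-\tau_r)\equiv-P(v_r)-\tau_r\sum_{q>r}v_qt^{\ell^q-1}\pmod{I^2}.$$
The right-hand side contains no negative powers of $t$. Since $\theta$ has constant term $\ell$,
induction on the power of $t$ gives $\Phi(v_r)\equiv\tau_r\bmod I$. The formula for $P(v_r)$
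follows. \qed

\subsection{Admissible modules}

Call a graded $R$-module $M$ {\em admissible} if $\ell M=0$ and $M=M'/M''$, where
$M''\subset M'\subset\BP^*(Y)$ are graded submodules stable under the $s_\omega$ and under the
coefficients of $\Phi$. For $j\geq1$ put
$$J_j=(v_{j+1},v_{j+2},\ldots),\qquad\beta_j=\ell+\ell^2+\ldots+\ell^j,$$
and let $K_j(M)$ be the Koszul complex of the sequence $v_{j+1},v_{j+2},\ldots$ on $M$. It is
bounded in each weight, because $M$ vanishes in large weights.

\begin{lem}\label{koszul}
Let $M$ be admissible. In weights $w<\beta_j$ the complex $K_j(M)$ has no homology in positive
degrees. If $v_j$ acts nilpotently on $M$, then $M/J_jM$ vanishes in these weights as well.
\end{lem}
\pf Let $\Fil^r\subset M$ be the submodule generated by the elements of weight at least $r$. If
$z$ has weight $w<0$, the coefficient of $t^{(\ell-1)w}$ in Lemma \ref{ops} (b) shows that
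$z\in\Fil^{w+1}$. Hence $M=\Fil^0$. If $z$ has weight $r\geq0$, the coefficients of $\Phi(z)$ have
weight greater than $r$. By Lemma \ref{ops}, $\St$ and $\Phi$ therefore preserve $\Fil$. On its
graded pieces, $\St$ preserves the $I$-adic filtration and $\Phi$ lowers it by at most one step.

Let $G={\rm gr}_I\,{\rm gr}_\Fil M$, with the induced operations. Both filtrations are finite in
each weight, so it is enough to prove the lemma for $G$. Let $z\in G$ be homogeneous of weight
$w$ and of degree $r$ for $\Fil$. By (a) and (d), the series $\St(z)$ is the sum of
$(-1)^rt^{(\ell-1)w}z$ and of terms whose coefficients have weight greater than $w$.

We claim that $v_j$ is injective on $(G/J_jG)^w$ for $w<\beta_j$. This inequality says that the
exponent $(\ell-1)w-\ell(\ell^j-1)$ is negative. The corresponding coefficient of $\Phi$ is thus
defined, and is a map
$$\Theta\colon G^{w-\ell^j+1}\to G^w.$$
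By (c) and (d), for all $q\geq j$ we have $\Phi(v_qz)\equiv\tau_q\St(z)$ modulo $J_jG$. For $q=j$ this
gives $\Theta(v_jz)\equiv(-1)^rz$. For $q>j$ and $v_qz$ in the source of $\Theta$, the element $z$
has weight greater than $w$, so $\Theta(v_qz)\equiv0$. This proves the claim.

We prove the first assertion in weights $w_0\leq w<\beta_j$, for fixed $w_0$, by descending
induction on $j$. For large $j$ the complex is concentrated in degree zero in these weights. The
weight $w$ part of $K_{j-1}(G)$ is the cone of
$$v_j\colon K_j(G)^{w+\ell^j-1}\to K_j(G)^w,$$
and $w<\beta_{j-1}$ implies $w+\ell^j-1<\beta_j$. So the claim gives the induction step. For the
second assertion, note that $v_j$ lowers weights. On the part of $G/J_jG$ of weight less than
$\beta_j$ it is then both injective and nilpotent. \qed

\subsection{Proof of Proposition \ref{desc}}

{\em Step 1.} We find a smooth projective $V$, possibly disconnected, with a morphism $V\to W$,
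such that the ideal $\mathfrak a$ which is the image of the push-forward $\BP^{2*,*}(V)\to R$
contains a power of $v_j$.

The class $\prod_q[d_q](h)\in R[h]/(h^{n+1})=\BP^{2*,*}(\P^n)$ vanishes outside $W$. So it comes
from cohomology with supports in $W$. That $R$-module is generated by the classes of smooth
projective varieties mapping to $W$. This follows by noetherian induction from localisation, from
the equality $\BP^{2*,*}=R$ for fields, and from Gabber's alterations of degree prime to $\ell$
\cite[Exp.~X, Thm.~2.1]{ILO}. Thus $\prod_q[d_q](h)$ is the push-forward of a class on some
$V\to W$. In case (b) we take $V=W$.

The intersection pairing on $\BP^{2*,*}(\P^n)$ is unimodular, so the coefficients of
$\prod_q[d_q](h)$ up to $h^n$ lie in $\mathfrak a$. Suppose that a prime ideal containing
$\mathfrak a$ contains $v_0,\ldots,v_{u-1}$ but not $v_u$, where $0\leq u\leq j$. Over its residue
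field $F$ has height $u$, so $\prod_q[d_q](h)$ has order $\sum_q e_q^u\leq n$. This is a
contradiction. Hence $v_j$ lies in the radical of $\mathfrak a$.

{\em Step 2.} For smooth $U$ and $a\geq 0$ put
$M_a(U)=\BP^{2*-a,*}(U)=\BP^*(S^a\wedge U_+)$, and put $M_a=0$ for $a<0$. Let $M$ be one of the
functors $M_a/\ell$ and $M_a[\ell]$. Consider the \v Cech complex
\begin{equation}\label{cech}
0\to M(E)\to M(V)\to M(V^2)\to\cdots.
\end{equation}
Its terms, cycles, boundaries and cohomology modules are admissible. By Lemma \ref{koszul},
reduction modulo $J_j$ commutes with the cohomology of (\ref{cech}) in weights less than $\beta_j$.
For $\omega\in\BP^{2*,*}(V)$, multiplying by $\omega$ on the first factor and pushing forward along
that factor is a null-homotopy for multiplication by the image of $\omega$ in $R$. So $v_j$ is
nilpotent on the cohomology. By Lemma \ref{koszul} again, (\ref{cech}) is exact modulo $J_j$ in
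weights less than $\beta_j$.

Let $A=\BP/(\ell,v_{j+1},v_{j+2},\ldots)$. The module $(\BP/\ell)^{2*-a,*}(U)$ is an extension of
$M_{a-1}(U)[\ell]$ by $M_a(U)/\ell$. By Lemma \ref{koszul}, the Koszul spectral sequence computing
$A^{*,w}(U)$ degenerates for $w<\beta_j$. In these weights it gives natural exact sequences
$$0\to (M_a(U)/\ell)/J_j\to A^{2*-a,*}(U)\to M_{a-1}(U)[\ell]/J_j\to0.$$
Hence the \v Cech complex of $A^{p,w}$ is exact for all $p$ and all $w<\beta_j$. If $\check C$ is the
\v Cech nerve of $V$, it follows that $A^{p,w}(E)\cong A^{p,w}(\check C)$ in this range.

{\em Step 3.} Motivic cohomology modulo $\ell$ is represented by $A/(v_1,\ldots,v_j)$. In weight
$j-1$ it is built from the theories $A^{*,w}$ with
$$w\leq j-1+\sum_{q=1}^j(\ell^q-1)=\beta_j-1.$$
So $E$ and $\check C$ have the same cohomology with coefficients in $\Z/\ell(j-1)$. By d\'evissage
the same holds for $\Z/\ell^s(j-1)$. They also have the same \'etale cohomology, because $V$ is
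smooth and non-empty.

Let $\pi$ be the morphism from the \'etale to the Zariski site. The norm residue theorem \cite{V2}
identifies $\Z/\ell^s(j-1)$ with $\tau_{\leq j-1}R\pi_*\mu$. Thus $E$ and $\check C$ have the same
hypercohomology with coefficients in $\tau_{\geq j}R\pi_*\mu$. In degree $j$ this says that
$\H^j(E,\mu)$ is the equaliser of
$$\H^0(V,R^j\pi_*\mu)\rightrightarrows\H^0(V\times V,R^j\pi_*\mu).$$
By the Bloch--Ogus theorem \cite[Thm.~4.1.1]{CT}, these are the unramified cohomology groups. Both
(a) and (b) follow. \qed

\section{Unramified cohomology of diagonal hypersurfaces}\label{diagonal}

\begin{theo}\label{all}
Let $E$ be a field in which $d$ and $m$ are invertible, and let $X\subset\P^n_E$ be given by
$\sum_{s=0}^n c_sx_s^d=0$, with $c_s\in E^\times$. The map $\H^j(E,\mu)\to\H^j_\nr(X,\mu)$ is
bijective in each of the following cases.

{\rm (i)} $j\geq2$, $\mu=\mu_m^{\otimes(j-1)}$ and $n\geq N_j$.

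{\rm (ii)} $j$ is arbitrary, $\mu$ is a Galois module killed by $m$, where $m$ is prime to $d$,
and $n\geq d$.
\end{theo}
\pf The number (\ref{N}) is an increasing function of $e$. So we can assume that $m$ is a power of
a prime $\ell$, and then $e$ is the $\ell$-part of $d$. If $e=1$, the map is injective because $X$
has a zero-cycle of degree $d$. Otherwise it is injective by Proposition \ref{desc} (b). It remains
to show that every $\xi\in\H^j_\nr(X,\mu)$ is constant.

{\em The case $d=e$.} Let $L=E(X\times X)$, and let $x,x'\in X(L)$ be the two generic points. By
Proposition \ref{desc} (b), it is enough to show that $\xi(x)=\xi(x')$. If $e=2$, then $X_L$ is
rational and this is clear. Assume that $e\geq3$. Define $W\subset X_L$ by the following equations
in the point $y$:
$$\sum_sc_sx_s^{e-q}y_s^q=0,\qquad\sum_sc_s(x_s')^{e-q}y_s^q=0\qquad(1\leq q\leq e-2).$$
Neither of $x,x'$ lies on the tangent hyperplane at the other, so neither lies on $W$. Let
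$y\in W(L')$ for a field $L'\supset L$. The line through $x$ and $y$ is contained in $X_{L'}$ or
cuts out $(e-1)x+y$ on it. In both cases $(e-1)[x]+[y]\in\CH_0(X_{L'})$ is the pull-back of the
class of a line in $\P^n$. The same holds for $x'$. As $e-1$ is prime to $\ell$, the class
$\xi(x)-\xi(x')$ vanishes over $L'$.

If $e=\ell^r$, the sum of the $j$-th powers of the $\ell$-parts of $1,\ldots,e-1$ is
$$e^j\sum_{u=1}^r(\ell^u-\ell^{u-1})\ell^{-uj}\leq e^j/\ell,$$
since $j\geq 2$. As $n\geq 2e^j$, Proposition \ref{desc} (a) applies to $W\subset \P^n_L$ and gives
$\xi(x)=\xi(x')$.

{\em The general case.} Write $d=ed'$. Put $b=e^j$ if $e\leq2$ and $b=2e^j$ otherwise, so that
$n\geq d'b$. The finite \'etale group scheme $G=\mu_{d'}^{n+1}/\mu_{d'}$ acts on $X$. For a
partition $\Pi=(S_0,\ldots,S_b)$ of $\{0,\ldots,n\}$ into $b+1$ non-empty blocks, let
$G_\Pi\subset G$ be the subgroup that acts by a scalar on each block.

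A geometric character of $G$ is a sequence of $n+1$ elements of $\Z/d'$ with sum zero. Any $d'$
elements of $\Z/d'$ have a non-empty subsequence with sum zero. We can therefore remove $b$ such
subsequences in succession, each of length at most $d'$. The remainder is non-empty and has sum
zero. Hence every character is trivial on some $G_\Pi$. The idempotents
$\varepsilon_\Pi=[G_\Pi]/|G_\Pi|$ thus satisfy
$$\prod_\Pi(1-\varepsilon_\Pi)=0$$
as finite self-correspondences of $X$ over $E$ with coefficients in $\Z_{(\ell)}$. So $\xi$ is a
sum of unramified classes in the images of the $\varepsilon_\Pi$. We can assume that
$\xi=\varepsilon_\Pi\xi$. Then $\xi$ is the restriction of the class
$\xi'={\rm cor}(\xi)/|G_\Pi|$ over the field $E(X/G_\Pi)$. This class is unramified at all discrete
valuations trivial on $E$.

For $s\in S_q$ write $x_s=u_qy_s$, where one $y_s$ in each block is set equal to 1. The other $y_s$
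are coordinates on an affine space $\A$. Put $f_q=\sum_{s\in S_q}c_sy_s^d$ and $z_q=u_q^{d'}$. Then
$X/G_\Pi$ is birational to the family $Z\subset\A\times\P^b$ given by
$$f_0z_0^e+\ldots+f_bz_b^e=0.$$
The class $\xi'$ is unramified on the generic fibre of $Z\to\A$, so it comes from a class
$\eta\in\H^j(E(\A),\mu)$. Indeed, for $e>1$ this is the case already treated, and for $e=1$ the
generic fibre is a rational point.

Let $y\in\A$ have codimension 1. At most one $f_q$ vanishes at $y$, because the $f_q$ involve
disjoint sets of variables. So $Z_y$ is integral. For $e=1$ it is a rational point. For $e>1$ it is
a smooth hypersurface of degree $e$ in $\P^b$, or a cone over one in $\P^{b-1}$, and
$b-1\geq e^{j-1}$. By Proposition \ref{desc} (b), in all cases $\H^{j-1}(E(y),\mu(-1))$ injects into
$\H^{j-1}(E(Z_y),\mu(-1))$. The residue of $\eta$ at $y$ maps to the residue of $\xi'$ along $Z_y$,
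which is zero. Hence $\eta$ is unramified on $\A$, so it is constant. \qed

\section{Generic diagonal hypersurfaces}\label{generic}

\subsection{Unramified cohomology in arbitrary degree}

\begin{theo}\label{main}
{\rm (i)} Let $i\geq4$, let $m$ be invertible in $k$, and let $n\geq N_{i-1}$. Then
$$\rho^i\colon\H^i(K,\mu_m^{\otimes(i-1)})\to\H^i_\nr(X_K,\mu_m^{\otimes(i-1)})$$
is an isomorphism.

{\rm (ii)} If $n\geq d$ and the order of $\mu$ is prime to $d$, then $\rho^i$ is an isomorphism for
all $i$.
\end{theo}
\pf Part (ii), and part (i) for $e=1$, are special cases of Theorem \ref{all} (ii). Let $e\geq2$.
Since $N_2\geq4$, statement (i) holds for $i=3$ by \cite[Thm.~4.8]{CS}. We argue by induction on
$i$, following \cite[\S4.2]{CS}. We omit the coefficients, which are $\mu_m^{\otimes(q-1)}$ in
degree $q$. Note that $n-2\geq N_{i-2}$.

Let $\mathcal X\subset\P^n\times\A^n$ be defined by the equation of $X_K$. It is flat over $\A^n$,
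and it is an affine bundle over the complement of a point in $\P^n$. Hence
$\H^i_\nr(\mathcal X)=\H^i(k)$ by \cite[Prop.~8.6]{R}.

Let $y\in\A^n$ have codimension 1. The fibre $\mathcal X_y$ is a smooth diagonal hypersurface in
$\P^n$, or the cone over the generic diagonal hypersurface in $\P^{n-1}$. By Theorem \ref{all} in
the first case, and by the induction hypothesis and homotopy invariance in the second,
\begin{equation}\label{codim1}
\H^{i-1}(k(y))\cong\H^{i-1}_\nr(\mathcal X_{y,{\rm smooth}}).
\end{equation}
Let $z\in\A^n$ have codimension 2. The fibre $\mathcal X_z$ is stably birational to a smooth
diagonal hypersurface in a projective space of dimension at least $n-2$. By Theorem \ref{all},
\begin{equation}\label{codim2}
\H^{i-2}(k(z))\hookrightarrow\H^{i-2}(k(\mathcal X_z)).
\end{equation}

Take $\gamma\in\H^i_\nr(X_K)$. The residue maps on $\mathcal X$ form a complex, so the residue of
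$\gamma$ along $\mathcal X_y$ is unramified on the smooth locus of $\mathcal X_y$. By (\ref{codim1})
it comes from a class $\gamma_y\in\H^{i-1}(k(y))$. The Bloch--Ogus complex is functorial for flat
morphisms \cite[Prop.~4.6]{R}. By (\ref{codim2}), the family $(\gamma_y)$ is therefore a cocycle in
the complex of $\A^n$. That complex is exact in positive degrees \cite[Prop.~8.6]{R}, so $(\gamma_y)$
is the family of residues of some $\gamma'\in\H^i(K)$. Then $\gamma-\rho^i(\gamma')$ lies in
$\H^i_\nr(\mathcal X)=\H^i(k)$. This proves surjectivity.

If $\rho^i(\gamma')=0$, then $\gamma'$ has no residues on $\A^n$, by (\ref{codim1}). So it comes from
$\H^i(k)$, which injects into $\H^i(k(\mathcal X))$. Hence $\gamma'=0$. \qed

\subsection{An exponential lower bound}

The following lemma is a converse to the previous argument. A failure in degree $i-1$ for one
diagonal hypersurface causes a failure in degree $i$ for the generic one.

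\begin{lem}\label{transfer}
Let $k'/k$ be a finite Galois extension containing the $d$-th roots of unity, and let $0\leq j<n$.
If $j=0$, assume that $k'=k$ and that $k$ is infinite. Let $E=k'(a_1,\ldots,a_j)$, and let
$X_0\subset\P^n_E$ be given by
$$x_0^d+\sum_{s=1}^j a_sx_s^d+\sum_{s>j}c_sx_s^d=0,\qquad c_s\in k(a_1,\ldots,a_j)^\times.$$
If the map $\H^{i-1}(E,\mu(-1))\to\H^{i-1}_\nr(X_0,\mu(-1))$ has non-zero kernel, then $\rho^i$ has
infinite kernel. The same holds for cokernels.
\end{lem}
\pf Let $L=E(z_{j+1},\ldots,z_n)$, where $c_sz_s^d=a_s$. This is a finite Galois extension of $K$
and a purely transcendental extension of $E$, and $X_K\times_KL\cong X_0\times_EL$.

Choose $b\in E^\times$ such that $\sigma(b)^d\neq b^d$ for all $\sigma\neq1$ in $\Gal(k'/k)$. There
are infinitely many choices. For $j\geq1$ one can take $b=1+\vartheta a_1^N$, where $N\geq1$ and
$\vartheta\neq0$ generates $k'$. Put $g=z_{j+1}+\ldots+z_n-b$. The hyperplane $g=0$ has trivial
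stabiliser in $\Gal(L/K)$. It thus lies over a point $y$ of codimension 1 in $\A^n_k$ which splits
completely in $L$, and $g$ is a unit at the other places over $y$. No $a_s$ vanishes at $y$. The
field $k(y)$ is purely transcendental over $E$, and the fibre over $y$ is $X_0\times_Ek(y)$.
Infinitely many points $y$ arise in this way.

Let $\alpha\neq 0$ be in the kernel. Then ${\rm cor}_{L/K}((g)\cup\alpha)$ lies in the kernel of
$\rho^i$, and its residue at $y$ is $\alpha_{k(y)}\neq0$. Next, let $\xi$ be a non-constant
unramified class on $X_0$. Then ${\rm cor}_{L(X_0)/K(X_K)}((g)\cup\xi)$ is unramified on $X_K$. Its
residue along the fibre over $y$ is $\xi_{k(y)}$. This is not constant, by specialisation from
$k(y)$ to $E$, whereas the residue of a constant class is constant. Finally, any given class has
non-zero residues over only finitely many $y$. So in both cases we obtain infinitely many
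elements. \qed

\begin{theo}\label{lower}
Assume that the order of $\mu$ is not prime to $d$ and that $i\leq n<2^{i-1}$. Then the kernel and
the cokernel of $\rho^i$ are infinite.
\end{theo}
\pf Put $j=i-1$. Let $\ell$ be a prime dividing $d$ and the order of $\mu$, and let $\ell^r$ be the
$\ell$-part of $d$. Choose $k'$ so that $\mu(-1)$ becomes constant, with a direct summand
$\Z/\ell^s$, $s\geq1$. Enlarge $k'$ so that it contains the $d$-th roots of $\pm1$ and the roots of
unity of order $\ell^{r+s}$. Let $E=k'(a_1,\ldots,a_j)$.

We use Schreieder's Fermat--Pfister forms \cite{Sch}, defined by $f_0=x^d$ and
$f_q(x,y)=f_{q-1}(x)-a_qf_{q-1}(y)$. In Milnor K-theory modulo $d$ one has
$\{a_1,\ldots,a_q,f_q\}=0$. Indeed, by induction on $q$ this symbol equals
$\{a_1,\ldots,a_{q-1},u,1-u\}$, where $u=a_qf_{q-1}(y)/f_{q-1}(x)$. On the hypersurface $f_j=0$ we
have $a_j=f_{j-1}(x)/f_{j-1}(y)$, so $\{a_1,\ldots,a_j\}$ vanishes modulo $d$ in its function field.
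As the hypersurface is smooth, the symbol vanishes at all of its points. The form $f_j$ has
$2^j\geq n+1$ variables. Let $X_0$ be defined by a diagonal subform in $n+1$ variables whose
coefficients include $1,a_1,\ldots,a_j$ up to sign. Then the symbol vanishes modulo $d$ over $E(X_0)$.

Let $\alpha\in\H^j(E,\Z/\ell^{r+s})$ be the class of this symbol. Its iterated residue is $\pm1$.
The image of $\alpha$ under $\Z/\ell^{r+s}\to\Z/\ell\hookrightarrow\Z/\ell^s$ is therefore
non-zero, and it vanishes over $E(X_0)$.

By the norm residue theorem, for every field $F\supset k'$ and every $q$ the sequence
$$0\to\H^q(F,\Z/\ell^s)\stackrel{\iota}\longrightarrow\H^q(F,\Z/\ell^{r+s})\to\H^q(F,\Z/\ell^r)\to0$$
is exact. Hence $\alpha_{E(X_0)}=\iota(\xi)$ for some $\xi$, and $\xi$ is unramified because $\iota$
is injective over the residue fields. Suppose that $\xi$ is constant. By the norm residue theorem
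again, $\alpha-\ell^r\alpha'$ then vanishes over $E(X_0)$ for some $\alpha'\in\H^j(E,\Z/\ell^{r+s})$.
Since $X_0$ has a zero-cycle of degree $d$, we get $\ell^r\alpha=\ell^{2r}\alpha'$. Taking iterated
residues shows that $\ell^{2r}$ divides $\ell^r$ in $\Z/\ell^{r+s}$, which is false. So $\xi$ is
not constant. We conclude by Lemma \ref{transfer}. \qed

\begin{cor}
Let $d=2$, let $m$ be even and let $n\geq i\geq4$. For $\mu=\mu_m^{\otimes(i-1)}$, the map $\rho^i$
is an isomorphism if and only if $n\geq2^{i-1}$.
\end{cor}

\begin{rem}\label{cap}{\rm
For $d=3$, $\mu=\Z/3$ and $k$ of characteristic zero, $\rho^4$ is not injective even for $n=8$.
To see this, let $E=k(\zeta_3)(t_1,t_2,t_3)$. Consider the first Tits construction attached to the
symbol algebra $(t_1,t_2)$ and the scalar $t_3$. Over any field where its cubic norm is isotropic,
the symbol $\{t_1,t_2,t_3\}$ vanishes modulo 3 \cite[\S\S39, 40]{KMRT}. The algebra has a basis
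indexed by $s\in{\mathbb F}_3^3$, with norms $t^s$ up to cubes. Since the norm is invariant under
$\mu_3^3$, a monomial $x_sx_{s'}x_{s''}$ occurs in it only if $s+s'+s''=0$. The nine points with
$s_3=s_1^2+s_2^2$ contain no line, so the corresponding subform is diagonal. They include the
origin and a basis. Lemma \ref{transfer} thus applies after a monomial change of the $t_q$.}
\end{rem}

\section{Arbitrary coefficients}\label{arbitrary}

In this section all fields contain an algebraically closed field $k_0$ in which $d$ is invertible,
and $\ell$ is a prime factor of $d$. We fix a trivialisation of the roots of unity. By an
{\em elementary extension} of a field we mean the function field of a smooth diagonal hypersurface
of degree $d$ in $\P^n$. The first lemma is close to Matzri's bounds on symbol length \cite{Ma}.

\begin{lem}\label{index}
For any $A\in{\rm Br}(E)[\ell]$ there is a finite tower of elementary extensions of $E$ over which
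$A$ has index at most $\ell^n$.
\end{lem}
\pf For a sequence $c=(c_1,\ldots,c_N)$ of non-zero elements put
$$w(c)=\sum_{p<q}(-1)^{p+q}(c_p)\cup(c_q)\in\H^2(E,\Z/\ell).$$
We have $(c_p)\cup(c_p)=0$, since $-1$ is an $\ell$-th power. One checks that
$w(1,b,ab,a)=(a)\cup(b)$ and that $w$ is additive under concatenation of such quadruples. By the
Merkurjev--Suslin theorem, $A=w(c)$ for some $c$.

If $\lambda=1+c_p/c_{p+1}\neq0$, multiplying both $c_p$ and $c_{p+1}$ by $\lambda$ changes $w(c)$ by
$(\lambda)\cup(c_p/c_{p+1})=0$. This move replaces $c_{p+1}$ by $c_p+c_{p+1}$. If $c_p+c_{p+1}=0$,
deleting both entries does not change $w(c)$.

Suppose that $N\geq n+1$. Pass to the function field of $\sum_{p=1}^{n+1}c_px_p^d=0$ and replace
$c_p$ by $c_px_p^d$ for $p\leq n+1$. The proper partial sums are non-zero, so we can perform the
move for $p=1,\ldots,n-1$ in turn. Then $c_n+c_{n+1}=0$, and we can shorten the sequence. We repeat
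this until $N\leq n$. At that point the $\ell$-th roots of the $c_p$ split $A$. \qed

\begin{lem}\label{divisible}
There are a field $F$, an elementary extension $F(X_0)$, an integer $s\geq1$ and classes
$A\in\H^2(F,\Z/\ell^s)$ and $\alpha\in\H^3(F,\Z/\ell^s)$ such that $\alpha$ lies in
$A\cup F(X_0)^\times$ over $F(X_0)$, but not in $A\cup F^\times$ over $F$.
\end{lem}
\pf We use two results on the Severi--Brauer variety $Y$ of an algebra $A$ over a field $E$.
By Peyre \cite[Thm.~2.1]{Pe}, the quotient by $A\cup E^\times$ of the kernel of
$$\H^3(E,\Q_\ell/\Z_\ell(2))\to\H^3(E(Y),\Q_\ell/\Z_\ell(2))$$
is naturally isomorphic to the $\ell$-primary torsion of $\CH^2(Y)$. By Karpenko
\cite[Prop.~5.1]{Ka}, for every $M\geq3$ there are $E\supset k_0$ and a division algebra $A$ over $E$,
of exponent $\ell$ and index $\ell^M$, such that this torsion is non-zero. Take $M=2n+3$. Let $L/E$
be a tower as in Lemma \ref{index}, so that $A_L$ has index $\ell^u$ with $u\leq n$.

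We claim that $\CH^2(Y)\to\CH^2(Y_L)$ kills the torsion. The group $\CH^2(Y)$ is generated by second
Chern classes of elements of $K_0(Y)$. By Quillen's computation, $K_0(Y)$ is generated by bundles
$V_q$ which are geometrically sums of ${\rm ind}(A^{\otimes q})$ copies of $\O(q)$, and it injects
into the Grothendieck group over an algebraic closure. If $\ell$ divides $q$, then $V_q$ is a line
bundle. Otherwise $[V_q]$ is divisible by $\ell^{M-u}$ in $K_0(Y_L)$, so $c_2(V_q)$ is divisible by
$\ell^{M-u-1}$ in $\CH^2(Y_L)$. Let $H$ be the generator of ${\rm Pic}(Y)$ that is geometrically
$\O(\ell)$. By the Whitney formula, the image of $\CH^2(Y)$ lies in
$$\Z H^2+\ell^{M-u-1}\CH^2(Y_L).$$
For $z\in\CH^2(Y_L)$, the class $\ell^2z$ is a multiple of $H^2$ over a splitting field of degree
$\ell^u$. So $\ell^{u+2}z\in\Z H^2$. Since $M-u-1\geq u+2$, the image of $\CH^2(Y)$ lies in the
torsion-free group $\Z H^2$. This proves the claim.

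Hence there is $\alpha\in\H^3(E,\Q_\ell/\Z_\ell(2))$ which is not in $A\cup E^\times$, but is in
$A\cup L^\times$ over $L$. Let $F$ be the last field of the tower over which $\alpha$ is not of
this form. Finally, $\alpha$ is killed by some $\ell^s$ with $s\geq 1$, and by Merkurjev--Suslin
$\H^3(-,\Z/\ell^s)$ is the $\ell^s$-torsion of $\H^3(-,\Q_\ell/\Z_\ell(2))$ for our fields. \qed

\begin{theo}\label{twisted}
Let $d\geq2$, $n\geq2$ and $i\geq4$. There are a field $k\supset k_0$ and a finite $\ell$-primary
Galois module $\mu$ over $k$ such that $\rho^i$ has infinite kernel.
\end{theo}
\pf Take $F$, $X_0$, $A$, $\alpha$ as in Lemma \ref{divisible}, and put $\Lambda=\Z/\ell^s$. We
construct a module $\mu\supset\Lambda$ which kills $A$ but not $\alpha$.

Let $k=F((u_1))((u_2))((u_3))$. By specialisation, $\alpha\notin A\cup\H^1(k,\Lambda)$. Let $F'/F$ be
a finite Galois extension that splits $A$. Put $k'=kF'$, and obtain $k''$ from $k'$ by adjoining the
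$\ell^s$-th roots of $u_1,u_2,u_3$. The group $\H^2(k'',\Lambda)$ is generated by products of classes
from $F'$ with the classes of at most two of these three roots. Each such product comes from a
subfield of index $\ell^s$ containing $k'$. Hence the corestriction
$\H^2(k'',\Lambda)\to\H^2(k',\Lambda)$ is zero.

Consider the augmentation sequences
$$0\to I''\to\Lambda[\Gal(k''/k)]\to\Lambda\to0,\qquad 0\to I'\to\Lambda[\Gal(k'/k)]\to\Lambda\to0.$$
The first maps to the second. Let $\delta''\in\H^1(k,I'')$ and $\delta'\in\H^1(k,I')$ be their
classes. Since $A$ vanishes over $k'$, the long exact sequence of ${\rm Ext}(-,\Lambda)$ gives an
extension of $I'$ by $\Lambda$ whose boundary map $\partial$ sends $\delta'$ to $A$. Let
$$0\to\Lambda\to\mu\to I''\to0$$
be its pull-back to $I''$. Then $A$ is the boundary of $\delta''$, so it maps to zero in
$\H^2(k,\mu)$. Therefore the image of $\alpha$ in $\H^3(k,\mu)$ vanishes over $k(X_0)$.

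Suppose that this image is already zero over $k$. Then $\alpha=\partial(\beta)$, where
$\beta\in\H^2(k,I')$ comes from $\H^2(k,I'')$. The image of $\beta$ in
$\H^2(k,\Lambda[\Gal(k'/k)])=\H^2(k',\Lambda)$ is a corestriction from $k''$, so it is zero. Thus
$\beta=\delta'\cup\chi$ for some $\chi\in\H^1(k,\Lambda)$. This gives $\alpha=A\cup\chi$, a
contradiction.

So $\H^3(k,\mu)\to\H^3(k(X_0),\mu)$ is not injective. Adjoining $i-4$ variables to $k$ and taking
the cup product with their classes, we get a non-zero kernel in degree $i-1$. Since
$\mu\cong\mu(-1)$, Lemma \ref{transfer} with $j=0$ completes the proof. \qed

\begin{cor}\label{iff}
Fix $d\geq2$, $n\geq2$ and $i\geq1$. The map $\rho^i$ is an isomorphism for all $k$ and $\mu$ if and
only if $i\leq3$ and $n\geq i+1$.
\end{cor}
\pf The condition is sufficient by \cite[Thms.~4.4, 4.8]{CS}. Theorem \ref{twisted} excludes
$i\geq4$. Suppose that $n\leq i$, and take $k=k_0(u_1,\ldots,u_{i-n})$ and $\mu=\Z/d$. The symbol
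$\{-a_1,\ldots,-a_n,u_1,\ldots,u_{i-n}\}$ is non-zero in $\H^i(K,\mu)$. It vanishes over $K(X_K)$,
because there the elements $-a_s(x_s/x_0)^d$ have sum 1. \qed

\end{document}
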